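# Second-order asymptotics of ball averages on RCD spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adamowicz, Kijowski and Soultanis proved that harmonic functions on a non-collapsed RCD space have the asymptotic mean value property in the sense of distributions, away from the boundary. We prove that the $r$-Laplacians converge strongly in $L^2$ on every RCD$(K,N)$ space, for every function in the domain of the Laplacian, and we identify the limit. On non-collapsed spaces, with or without boundary, the convergence also holds almost everywhere, and it characterizes harmonic functions among $L^2_{\rm loc}$ functions. The exponent $2$ is optimal. In particular, harmonic functions need not be strongly amv-harmonic, which answers a question of those authors. Finally, the asymptotic mean value property of harmonic functions characterizes non-collapsed spaces, up to normalization.

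## 1. Introduction

Throughout, $(X,d,m)$ is an RCD$(K,N)$ space with $N<\infty$ and full support, and $X$ is not a point. Its essential dimension is $n$. It is *non-collapsed* if $m=\mathcal H^N$. Put $V_r(x)=m(B_r(x))$, let $A_ru(x)$ be the mean of $u$ over $B_r(x)$, and set
$$
\Delta_ru=\frac{A_ru-u}{r^2},\qquad
\widetilde\Delta_ru(x)=\frac1{2r^2}\int_{B_r(x)}\Big(\frac1{V_r(x)}+\frac1{V_r(y)}\Big)\big(u(y)-u(x)\big)\,dm(y).
$$

Let $\Delta$ be the Laplacian of the Cheeger energy, with domain $D(\Delta)\subset L^2$. For open $\Omega\subset X$, let $D_{\rm loc}(\Delta,\Omega)$ consist of those $u\in W^{1,2}_{\rm loc}(\Omega)$ whose Laplacian, tested against $\mathrm{Lip}_c(\Omega)$, lies in $L^2_{\rm loc}(\Omega)$. Such a $u$ is *harmonic* if $\Delta u=0$. When $\Omega$ meets the boundary $\partial X$, this includes a Neumann condition.

Following [AKS], $u$ is *weakly amv-harmonic* if $\int\varphi\,\Delta_ru\,dm\to0$ as $r\to0$ for all $\varphi\in\mathrm{Lip}_c(\Omega)$. It is *strongly amv-harmonic* if $\Delta_ru\to0$ in $L^\infty_{\rm loc}(\Omega)$.

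### Previous results

Theorem 1.1 of [AKS] states that if $X$ is non-collapsed and $\Omega\cap\partial X=\varnothing$, then harmonic functions on $\Omega$ are weakly amv-harmonic. The converse is obtained there for locally Lipschitz functions, and strong amv-harmonicity is left open. The proof rests on the vanishing of the metric measure boundary, due to Bruè, Mondino and Semola [BMS]. On general RCD spaces, [AKS] gives distributional convergence of $\widetilde\Delta_r$.

The other closest results that I know are the following.

- Minne and Tewodrose [MT] replaced the curvature assumption in the weak comparison of $\Delta_r$ and $\widetilde\Delta_r$ by Ahlfors regularity and a vanishing distortion condition. The limits on weighted Euclidean domains are computed in [AKS2, MT].
- Dias and Tewodrose [DT] proved $L^2$ and spectral convergence of $\widetilde\Delta_r$ on smooth compact manifolds, with Neumann conditions at the boundary.
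- Dias [Di] proved $L^p$ convergence of $\Delta_r$ on completions of smooth manifolds. He assumes a singular set of Minkowski codimension greater than one, together with bounds on the full curvature tensor and the injectivity radius. He also gives a non-convergence example on a sphere whose curvature blows up quadratically at a point.

### New results

Write
$$c_n=\frac1{2(n+2)},\qquad \tau u=\operatorname{tr}\operatorname{Hess}u,\qquad \delta u=\Delta u-\tau u .$$

**Theorem A.** *Let $X$ be non-collapsed, let $\Omega\subset X$ be any open set, possibly meeting $\partial X$, and let $u\in L^2_{\rm loc}(\Omega)$.*

*(a) $u\in D_{\rm loc}(\Delta,\Omega)$ if and only if $\liminf_{r\to0}\|\Delta_ru\|_{L^2(U)}<\infty$ for every open $U\Subset\Omega$. In that case $\Delta_ru\to c_n\Delta u$ in $L^2_{\rm loc}(\Omega)$ and almost everywhere.*

*(b) The following are equivalent: $u$ is harmonic; $\Delta_ru\to0$ in $L^2_{\rm loc}(\Omega)$; $\int\varphi\,\Delta_ru\,dm\to0$ for every bounded Borel $\varphi$ with compact support in $\Omega$.*

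Theorem A is a consequence of a result valid on all RCD$(K,N)$ spaces.

**Theorem B.** *For $u\in D(\Delta)$ and $0<r\le1$,*
$$
\|\Delta_ru\|_2+\|\widetilde\Delta_ru\|_2+\|\langle\nabla\log V_r,\nabla u\rangle\|_2\le C(K,N)\big(\|\Delta u\|_2+\|\nabla u\|_2\big).\tag{1}
$$
*As $r\to0$, strongly in $L^2(X)$,*
$$
\Delta_ru\to c_n(2\Delta u-\tau u),\qquad \widetilde\Delta_ru\to c_n\Delta u,\qquad \langle\nabla\log V_r,\nabla u\rangle\to\delta u.\tag{2}
$$
*For $u\in D_{\rm loc}(\Delta,\Omega)$ these limits hold in $L^2_{\rm loc}(\Omega)$.*

**Corollary.** *With $\widetilde\Delta_r$ in place of $\Delta_r$, all assertions of Theorem A other than the almost everywhere convergence hold on every RCD$(K,N)$ space.*

The last two theorems show that non-collapsing is necessary in Theorem A and that the exponent $2$ is optimal. Put $\theta_r=V_r/(\omega_nr^n)$ and $\theta=\lim_{r\to0}\theta_r$. This limit exists almost everywhere.

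**Theorem C.** *For a connected open set $\Omega$ in an RCD$(K,N)$ space, the following are equivalent.*

*(i) Every harmonic function on every open subset of $\Omega$ is weakly amv-harmonic.*

*(ii) $\Delta u=\tau u$ a.e. in $\Omega$ for all $u\in D(\Delta)$.*

*(iii) $\theta$ is a.e. constant in $\Omega$.*

*For $\Omega=X$, they hold if and only if $m=c\mathcal H^n$ for some $c>0$ and $(X,d,\mathcal H^n)$ is an RCD$(K,n)$ space.*

The new point in Theorem C is condition (i). The equivalence of (ii) with $m=c\mathcal H^n$ on $\Omega$ was proved in [BGHZ] under a lower volume bound. The trace identity on unweighted spaces was recently proved by Brena and Gennaioli [BG]; see also Ren [Re]. We include a proof of (ii)$\Leftrightarrow$(iii) because it follows quickly from (2).

**Theorem D.** *For every $p\in(2,\infty]$ there are a non-collapsed RCD$(0,2)$ space without boundary, a point $o$ in it, and a harmonic function $u$ such that $\|\Delta_ru\|_{L^p(B_1(o))}\to\infty$. In particular, $u$ is not strongly amv-harmonic.*

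I do not prove almost everywhere convergence on collapsed spaces. Nor do I prove that Lipschitz test functions suffice in the last condition of Theorem A(b).

### Method

We expand $u(y)-u(x)$ along the geodesic from $x$ to $y$, about the endpoint $y$ rather than the centre $x$. The first-order term can then be integrated by parts exactly, whatever the shape of the ball. The remainder is controlled by a version of the Cheeger–Colding segment inequality [CC]. No rate of convergence of $\theta_r$ is needed. The combination of the segment inequality with the Gigli–Tamanini formula [GT] was used by Deng [De] to estimate distances along flows.

## 2. Known tools

From now on $0<r\le1$, and $C$ denotes constants depending only on $K$ and $N$. We write $d_x=d(x,\cdot)$ and $\ell=d(x,y)$. Tensor norms are Hilbert–Schmidt norms.

**(F1) Volume** [S]. The space $X$ is proper and geodesic, and points and spheres are null. The Bishop–Gromov inequality gives uniform local doubling and
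$$V_r\ge C^{-1}r^NV_1,\qquad V_r-V_s\le C\,\frac{r-s}r\,V_r\quad(0<s<r).$$
Hence $V_r(x)\le CV_r(y)$ when $\ell<r$, and $\log V_r$ is $C/r$-Lipschitz. The operators $A_r$ are uniformly bounded on $L^1$ and $L^2$. The maximal operator $\mathcal Mh=\sup_{r\le1}A_r|h|$ is bounded on $L^2$, and Lebesgue's differentiation theorem holds. A local Poincaré inequality holds [Ra], and so $\|v\|_2\le Cr\|\nabla v\|_2$ for $v\in W_0^{1,2}(B_r(x))$ and small $r$ [BB, Chapter 5].

**(F2) Geodesics** [GRS, S]. For every $x$ and a.e. $y$, the geodesic from $x$ to $y$ is unique. Fix a Borel selection of constant speed geodesics $\gamma^{xy}:[0,1]\to X$. Then $\gamma^{yx}_t=\gamma^{xy}_{1-t}$ for a.e. $(x,y)$. For every $x$, every $t\in(0,1]$ and every Borel $h\ge0$, the measure contraction property gives
$$\int_{B_r(x)}h(\gamma_t^{xy})\,dm(y)\le Ct^{-N}\int_{B_{tr}(x)}h\,dm.\tag{3}$$

**(F3) Second-order calculus** [G, MN]. Let $\mathrm{Test}$ be the algebra of bounded Lipschitz $f\in D(\Delta)$ with $\Delta f\in W^{1,2}\cap L^\infty$. It is dense in $W^{1,2}$, and in $D(\Delta)$ for the graph norm. For each compact subset of an open set $\Omega$, it contains a cut-off function that equals $1$ near the compact set and has compact support in $\Omega$. The Hessian is local, and for $u\in D(\Delta)$,
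$$\|\operatorname{Hess}u\|_2^2\le\|\Delta u\|_2^2+|K|\,\|\nabla u\|_2^2 .$$
Call a finite sum $T=\sum_ka_k\nabla f_k\otimes\nabla g_k$, with $a_k\in\mathrm{Lip}_c(X)$ and $f_k,g_k\in\mathrm{Test}$, a *simple tensor*. Simple tensors are dense among $L^2$ two-tensors.

**(F4) Differentiation formulas** [GT, Theorems 1.1 and 1.2]. Let $\pi$ be an optimal geodesic plan with bounded support, parametrized on a compact interval $I$. Suppose its marginals $\mu_t=(e_t)_\#\pi$ have uniformly bounded densities. For $u\in\mathrm{Test}$, the map $t\mapsto u\circ e_t$ belongs to $C^2(I;L^2(\pi))$. Its first and second derivatives are
$$\langle\nabla u,\nabla\phi_t\rangle\circ e_t\qquad\text{and}\qquad \operatorname{Hess}u(\nabla\phi_t,\nabla\phi_t)\circ e_t .$$
Here $\phi_t$ is any function such that, for some $s\ne t$, the function $(t-s)\phi_t$ is a Kantorovich potential from $\mu_t$ to $\mu_s$.

**(F5) Structure** [MN, BS, GP, AHT]. At a.e. $x$, the unique measured tangent is $\mathbb R^n$, and $\theta(x)\in(0,\infty)$. At such points, as $r\to0$,
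$$\frac{V_{sr}(x)}{V_r(x)}\to s^n\quad(0<s\le1),\qquad \varepsilon_r(x):=\sup_{y\in B_r(x)}\Big|\frac{V_r(x)}{V_r(y)}-1\Big|\to0.\tag{4}$$
The tangent module has dimension $n$ and is generated by gradients of test functions. In particular $|\operatorname{tr}T|\le\sqrt n\,|T|$.

**(F6) Non-collapsed spaces** [DG, H, BGHZ]. If $m=\mathcal H^N$, then $n=N$, $V_r\le Cr^N$, $\theta=1$ a.e., and $\Delta=\tau$ on $D(\Delta)$. Conversely, if $n=N$, then $m$ is a constant multiple of $\mathcal H^N$.

## 3. Averaging the Hessian along geodesics

For $u\in\mathrm{Test}$ put $u_{xy}(t)=u(\gamma_t^{xy})$. Its derivatives, where they exist, are limits of difference quotients, so they are Borel in $(x,y,t)$.

**Lemma 1.** *Let $u\in\mathrm{Test}$. For every $x$ and a.e. $y\in B_1(x)$,*
$$u_{xy}'(1)=\ell\,\langle\nabla u,\nabla d_x\rangle(y).\tag{5}$$
*For a.e. $(x,y)$ with $\ell<1$, we have $u_{xy}\in W^{2,2}(0,1)$. Given a simple tensor $T=\sum_ka_k\nabla f_k\otimes\nabla g_k$, possibly zero, for a.e. such $(x,y)$ and a.e. $t$,*
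$$\Big|u_{xy}''(t)-\sum_ka_k(\gamma^{xy}_t)\,(f_k)_{xy}'(t)\,(g_k)_{xy}'(t)\Big|\le\ell^2\,|\operatorname{Hess}u-T|(\gamma^{xy}_t).\tag{6}$$

*Proof.* Fix $x$ and $t_0\in(0,1)$. Let $\pi$ be the law of $\gamma^{xy}|_{[t_0,1]}$ when $y$ is distributed according to the normalized measure on $B_1(x)$. By (3), its marginals have uniformly bounded densities.

For $0<s<t\le1$ and all $z,z'\in X$, the triangle and Cauchy–Schwarz inequalities give
$$\frac{t-s}{2t}\,d_x(z)^2\le\frac12d(z,z')^2+\frac{t-s}{2s}\,d_x(z')^2 .$$
Equality holds when $z'$ lies at fraction $s/t$ of a geodesic from $x$ to $z$. Thus $\pi$ is optimal, and for $t>t_0$ we may take $\phi_t=d_x^2/(2t)$ in (F4). At $\gamma^{xy}_t$ we have $\nabla\phi_t=\ell\,\nabla d_x$.

Write the first- and second-order Taylor formulas, with integral remainder, for $t\mapsto u\circ e_t\in L^2(\pi)$ about $t=1$. For a.e. $y$ they hold at all rational times, and hence at all times by continuity. So for a.e. $y$ we have $u_{xy}\in W^{2,2}(t_0,1)$, formula (5) holds, and for a.e. $t\in(t_0,1)$,
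$$u'_{xy}(t)=\ell\,\langle\nabla u,\nabla d_x\rangle(\gamma^{xy}_t),\qquad u''_{xy}(t)=\ell^2\operatorname{Hess}u(\nabla d_x,\nabla d_x)(\gamma^{xy}_t).$$
Apply this also to $f_k$ and $g_k$, and let $t_0\to0$ along a sequence. By (3), an inequality valid $m$-a.e. holds at $\gamma_t^{xy}$ for a.e. $(y,t)$. Since $|\nabla d_x|\le1$, we obtain (6).

Finally, exchanging $x$ and $y$ gives $u_{xy}\in W^{2,2}(0,1-t_0)$ for a.e. $(x,y)$. Taking $t_0<1/2$ yields $u_{xy}\in W^{2,2}(0,1)$. ∎

Let $\Psi_r$ be the set of nonincreasing, Lipschitz, piecewise $C^1$ functions $\psi:[0,\infty)\to[0,1]$ that vanish on $[r,\infty)$. For $\psi\in\Psi_r$ and $g\in\mathrm{Test}$, formula (5) says that
$$\frac{|\psi'(\ell)|}{\ell}\,g_{xy}'(1)=-\langle\nabla(\psi\circ d_x),\nabla g\rangle(y).$$
Integrating by parts, we get, for every $x$ and every locally Lipschitz $f$,
$$\int\frac{|\psi'(\ell)|}{\ell}\,f(y)\,g'_{xy}(1)\,dm(y)=\int\psi(\ell)\,\big(f\Delta g+\langle\nabla f,\nabla g\rangle\big)(y)\,dm(y).\tag{7}$$

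For $\psi\in\Psi_r$ define
$$M_\psi h(x)=\frac1{V_r(x)}\int\psi(\ell)\,h(y)\,dm(y),\qquad
S_\psi h(x)=\frac1{V_r(x)}\int\ell\,|\psi'(\ell)|\int_0^1h(\gamma_t^{xy})\,dt\,dm(y).$$
Clearly $|M_\psi h|\le A_r|h|$. The next lemma is a segment inequality whose constant does not depend on the Lipschitz constant of $\psi$.

**Lemma 2.** *For all $\psi\in\Psi_r$, we have $S_\psi1\le C$ and $\|S_\psi h\|_2\le C\|h\|_2$.*

*Proof.* Let $h\ge0$. Split $S_\psi=S^-+S^+$ according to whether $t<1/2$ or $t\ge1/2$. Since $\ell=d_x(\gamma_t^{xy})/t$, inequality (3) gives
$$S^+h(x)\le\frac C{V_r(x)}\int_{B_r(x)}h(z)\int_{1/2}^1\frac{d_x(z)}t\,\Big|\psi'\Big(\frac{d_x(z)}t\Big)\Big|\,dt\,dm(z).$$
The substitution $s=d_x(z)/t$ bounds the inner integral by $\int_0^\infty|\psi'|\le1$. Hence $S^+h\le CA_rh$. In particular $S_\psi1=2S^+1\le C$.

Exchanging $x$ and $y$, and using that $V_r(x)$ and $V_r(y)$ are comparable, gives $\int S^-h\,dm\le C\int S^+h\,dm$. Thus $\|S_\psi h\|_1\le C\|h\|_1$. The $L^2$ bound follows from $(S_\psi h)^2\le S_\psi1\cdot S_\psi(h^2)$. ∎

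For $u\in\mathrm{Test}$, $\psi\in\Psi_r$ and $j\in\{0,1\}$, define
$$H^j_\psi u(x)=\frac1{V_r(x)}\int\frac{|\psi'(\ell)|}{\ell}\int_0^1t^j\,u''_{xy}(t)\,dt\,dm(y).$$
By (6) with $T=0$,
$$|H_\psi^ju|\le S_\psi|\operatorname{Hess}u|.\tag{8}$$

**Proposition 3.** *Let $u\in\mathrm{Test}$, let $T$ be a simple tensor, and put $R=\operatorname{Hess}u-T$. There are a constant $C_T$, a compact set $Q$ and a nonnegative $G\in L^2$ such that, almost everywhere and simultaneously for all $r$, $\psi\in\Psi_r$ and $j$,*
$$\Big|H_\psi^ju-\frac{M_\psi(\tau u)}{j+1}\Big|\le S_\psi|R|+\sqrt n\,A_r|R|+C_T\,r\,\mathbf 1_Q\,(1+S_\psi G).\tag{9}$$
*Consequently, the quantity*
$$E_u(r):=\max_{j=0,1}\ \sup_{\psi\in\Psi_r}\Big\|H^j_\psi u-\frac{M_\psi(\tau u)}{j+1}\Big\|_2$$
*is at most $C\|\operatorname{Hess}u\|_2$ and tends to $0$ as $r\to0$.*

*Proof.* Let $Q$ be the closed $1$-neighbourhood of $\bigcup_k\operatorname{supp}a_k$, and let $G=\sum_k(|\operatorname{Hess}f_k|+|\operatorname{Hess}g_k|)$. Fix $x$ such that the conclusions of Lemma 1 hold for a.e. $y\in B_1(x)$, both for $u$ with the tensor $T$ and for each $f_k,g_k$ with the zero tensor. Almost every $x$ has this property.

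In the definition of $H_\psi^ju(x)$, replace $u''_{xy}(t)$ by the sum appearing in (6). The resulting error is at most $S_\psi|R|(x)$.

Consider one term $a\,\nabla f\otimes\nabla g$ of $T$. Both $|f'_{xy}(t)-(f(y)-f(x))|$ and $|g'_{xy}(t)-g'_{xy}(1)|$ are at most $\ell^2\int_0^1G(\gamma^{xy}_s)\,ds$. Moreover $|f'_{xy}|$, $|g'_{xy}|$ and $|a(\gamma^{xy}_t)-a(x)|$ are at most $C_T\ell$. Hence
$$\big|a(\gamma_t^{xy})f'_{xy}(t)g'_{xy}(t)-a(x)(f(y)-f(x))g'_{xy}(1)\big|\le C_T\,\ell^3\,\mathbf 1_Q(x)\Big(1+\int_0^1G(\gamma_s^{xy})\,ds\Big).$$
Since $\ell<r$ and $S_\psi1\le C$, making this second replacement costs at most the last term of (9).

The remaining expression is computed exactly by (7), applied with $f-f(x)$ in place of $f$:
$$\frac{a(x)}{(j+1)V_r(x)}\int\frac{|\psi'(\ell)|}\ell(f(y)-f(x))\,g'_{xy}(1)\,dm(y)
=\frac{a(x)}{j+1}\,M_\psi\big(\langle\nabla f,\nabla g\rangle+(f-f(x))\Delta g\big)(x).$$
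Because $a$ and $f$ are Lipschitz and $\Delta g$ is bounded, this differs from $\frac1{j+1}M_\psi(a\langle\nabla f,\nabla g\rangle)(x)$ by at most $C_Tr\mathbf 1_Q(x)$.

Summing over the terms of $T$ produces $\frac1{j+1}M_\psi(\operatorname{tr}T)$. Since $|\tau u-\operatorname{tr}T|\le\sqrt n|R|$, we obtain (9).

By Lemma 2, inequality (9) gives $\limsup_{r\to0}E_u(r)\le C\|R\|_2$, which can be made arbitrarily small by (F3). The uniform bound on $E_u(r)$ follows from (8) and Lemma 2. ∎

## 4. Proof of Theorem B

Let $q(s)=\frac12(1-s^2/r^2)_+$. Then $q\in\Psi_r$ and $|q'(\ell)|/\ell=r^{-2}\mathbf 1_{\{\ell<r\}}$. We claim that for $h\in L^2$, as $r\to0$,
$$A_rh\to h,\qquad M_qh\to\frac h{n+2},\qquad \varepsilon_r\big(A_r|h|+S_q|h|\big)\to0\qquad\text{in }L^2.\tag{10}$$
Indeed, the operators are uniformly bounded and $\varepsilon_r\le C$, so it suffices to take $h\in C_c(X)$. The claim then follows from dominated convergence, (4), and
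$$M_q1(x)=\int_0^1s\,\frac{V_{sr}(x)}{V_r(x)}\,ds\to\frac1{n+2}\quad\text{a.e.}$$
By Lebesgue differentiation, $M_qh\to h/(n+2)$ also holds a.e. for every $h\in L^2$.

In Steps 1–3, let $u\in\mathrm{Test}$.

**Step 1: the operator $\Delta_r$.** By Lemma 1, for a.e. $(x,y)$ with $\ell<1$,
$$u(y)-u(x)=u'_{xy}(1)-\int_0^1t\,u''_{xy}(t)\,dt.\tag{11}$$
Average this over $y\in B_r(x)$, and apply (7) with $\psi=q$ and $f=1$. We obtain the exact formula
$$\Delta_ru=M_q(\Delta u)-H^1_qu.\tag{12}$$
Therefore $\|\Delta_ru-M_q(\Delta u-\frac12\tau u)\|_2\le E_u(r)$. Proposition 3, (F3) and (10) give the bound (1) for $\Delta_ru$ and the first limit in (2).

**Step 2: the derivative of the volume.** Write $Z_ru=\langle\nabla\log V_r,\nabla u\rangle$. Let $\varphi\in\mathrm{Lip}_c(X)$, and put $\operatorname{div}(\varphi\nabla u)=\varphi\Delta u+\langle\nabla\varphi,\nabla u\rangle$.

Apply (7) with the roles of $x$ and $y$ exchanged, use $u'_{yx}(1)=-u'_{xy}(0)$, and integrate in $y$. For $\psi\in\Psi_r$ this gives
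$$-\iint\psi(\ell)\operatorname{div}(\varphi\nabla u)(x)\,dm(x)\,dm(y)=\int\varphi(x)\int\frac{|\psi'(\ell)|}{\ell}\,u'_{xy}(0)\,dm(y)\,dm(x).$$
Now $u'_{xy}(0)=u'_{xy}(1)-\int_0^1u''_{xy}\,dt$. By (7) again, the right side equals
$$\int\varphi V_r\big(M_\psi(\Delta u)-H^0_\psi u\big)\,dm .$$
This differs from $\int\varphi V_r\,M_\psi(\delta u)\,dm$ by at most $E_u(r)\|\varphi V_r\|_2$.

Keep $r$ fixed and let $\psi\uparrow\mathbf 1_{[0,r)}$. The left side tends to
$$-\int V_r\operatorname{div}(\varphi\nabla u)\,dm=\int\varphi V_r\,Z_ru\,dm,$$
and $M_\psi(\delta u)\to A_r(\delta u)$ in $L^2$. As $\varphi V_r$ ranges over all of $\mathrm{Lip}_c(X)$, we conclude that
$$\|Z_ru-A_r(\delta u)\|_2\le E_u(r).$$
This gives the bound (1) for $Z_ru$ and the third limit in (2).

**Step 3: the operator $\widetilde\Delta_r$.** We have $\widetilde\Delta_r=\frac12(\Delta_r+\Delta_r^\sharp)$, where
$$\Delta^\sharp_ru(x)=\frac1{r^2}\int_{B_r(x)}\frac{u(y)-u(x)}{V_r(y)}\,dm(y).$$
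Using (11), and (7) with $f=1/V_r$, we get
$$\Delta_r^\sharp u(x)=\int q(\ell)\,\frac{(\Delta u-Z_ru)(y)}{V_r(y)}\,dm(y)-\frac1{r^2}\int_{B_r(x)}\frac1{V_r(y)}\int_0^1t\,u''_{xy}(t)\,dt\,dm(y).$$
Replace $1/V_r(y)$ by $1/V_r(x)$ and compare with (12). This yields
$$|\Delta_r^\sharp u-\Delta_ru+M_q(Z_ru)|\le\varepsilon_r\big(A_r|\Delta u|+A_r|Z_ru|+S_q|\operatorname{Hess}u|\big).$$
The bound (1) for $\widetilde\Delta_ru$ follows. Since $Z_ru\to\delta u$ in $L^2$, (10) shows that the right side tends to $0$ and that $M_q(Z_ru)\to2c_n\delta u$, both in $L^2$. Hence
$$\widetilde\Delta_ru\to c_n(2\Delta u-\tau u)-c_n\delta u=c_n\Delta u.$$

**Step 4: general $u$.** For fixed $r$, the operators $\Delta_r$, $\widetilde\Delta_r$ and $Z_r$ are continuous from $W^{1,2}$ to $L^2$, by (F1). So (1) extends to $D(\Delta)$ by density. The limit operators in (2) are continuous on $D(\Delta)$, so the uniform bound (1) extends (2) to $D(\Delta)$ as well.

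If $u\in D_{\rm loc}(\Delta,\Omega)$ and $\eta\in\mathrm{Test}$ has compact support in $\Omega$, then $\eta u\in D(\Delta)$. Applying (2) to $\eta u$ proves the local statement. ∎

## 5. Proof of Theorem A and the Corollary

We need an $L^2$ form of Weyl's lemma. For the deeper $L^1$ version, see [PZZ].

**Lemma 4.** *Let $v\in L^2_{\rm loc}(\Omega)$. Suppose that for each open $U\Subset\Omega$ there is $C_U$ such that $|\int v\,\Delta\varphi\,dm|\le C_U\|\varphi\|_2$ for all $\varphi\in\mathrm{Test}$ supported in $U$. Then $v\in D_{\rm loc}(\Delta,\Omega)$, and $\|\Delta v\|_{L^2(U)}\le C_U$.*

*Proof.* Let $\eta\in\mathrm{Test}$ have compact support in $\Omega$. For $w\in\mathrm{Test}$,
$$\int\eta v\,(w-\Delta w)\,dm=\int v\big(\eta w-\Delta(\eta w)+2\langle\nabla\eta,\nabla w\rangle+w\Delta\eta\big)\,dm .$$
The right side is bounded by a constant times $\|w\|_{W^{1,2}}$. By the Riesz theorem it equals
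$$\langle\tilde v,w\rangle_{W^{1,2}}=\int\tilde v\,(w-\Delta w)\,dm$$
for some $\tilde v\in W^{1,2}$. Since $(1-\Delta)\mathrm{Test}$ is dense in $L^2$, we get $\eta v=\tilde v$. Thus $v\in W^{1,2}_{\rm loc}(\Omega)$.

The hypothesis now reads $|\int\langle\nabla v,\nabla\varphi\rangle\,dm|\le C_U\|\varphi\|_2$. It extends to $\varphi\in\mathrm{Lip}_c(U)$ by density and a cut-off. A second application of the Riesz theorem finishes the proof. ∎

**The characterizations.** In the setting of Theorem A, put $L_r=\Delta_r$ and $b_r=\theta_r$. In the setting of the Corollary, put $L_r=\widetilde\Delta_r$ and $b_r=1$. In both cases $0<b_r\le C$ and $b_r\to1$ a.e. Also,
$$b_r(x)L_ru(x)=\int k_r(x,y)\,\big(u(y)-u(x)\big)\,dm(y)$$
for a symmetric kernel $k_r$ that vanishes when $\ell\ge r$.

By Theorem B and (F6), $L_ru\to c_n\Delta u$ in $L^2_{\rm loc}(\Omega)$ for every $u\in D_{\rm loc}(\Delta,\Omega)$. This proves the forward implications in (a) and (b).

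For the converses, let $u\in L^2_{\rm loc}(\Omega)$, and let $\varphi\in\mathrm{Test}$ have compact support in $\Omega$. For small $r$, the function $L_r\varphi$ is supported in a fixed compact subset of $\Omega$. Symmetry of the kernel and the $L^2$ convergence of $L_r\varphi$ give
$$\int\varphi\,b_rL_ru\,dm=\int u\,b_rL_r\varphi\,dm\longrightarrow c_n\int u\,\Delta\varphi\,dm.\tag{13}$$
If $\liminf_{r\to0}\|L_ru\|_{L^2(U)}<\infty$ for every $U\Subset\Omega$, then (13) and Lemma 4 give $u\in D_{\rm loc}(\Delta,\Omega)$.

Now assume the last condition of (b), and take $r_i\to0$. Then $L_{r_i}u\to0$ weakly in $L^1(\operatorname{supp}\varphi)$. By the Dunford–Pettis theorem, this sequence is uniformly integrable. Egorov's theorem then gives $\int\varphi\,(b_{r_i}-1)L_{r_i}u\,dm\to0$. So the limit in (13) is zero, and Lemma 4 with $C_U=0$ shows that $u$ is harmonic.

**Almost everywhere convergence.** Let $X$ be non-collapsed. By (3), (F1) and (F6), for $h\ge0$,
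$$S_qh(x)\le\frac C{V_r(x)}\int_0^1t^{-N}V_{tr}(x)\,dt\ \mathcal Mh(x)\le\frac C{V_1(x)}\,\mathcal Mh(x).\tag{14}$$

Let $u\in\mathrm{Test}$. Combine (12), (9), (14) and the a.e. convergence of $M_q$. For every simple tensor $T$, we get
$$\limsup_{r\to0}|\Delta_ru-c_n\Delta u|\le CV_1^{-1}\,\mathcal M\big(|\operatorname{Hess}u-T|\big)\quad\text{a.e.}$$
Let $T\to\operatorname{Hess}u$ in $L^2$. Since $\mathcal M$ is bounded on $L^2$, the left side vanishes a.e.

Next, (12), (8) and (14) give, for $u\in\mathrm{Test}$,
$$\sup_{r\le1}|\Delta_ru|\le CV_1^{-1}\,\mathcal M\big(|\Delta u|+|\operatorname{Hess}u|\big)\quad\text{a.e.}\tag{15}$$
This extends to $u\in D(\Delta)$: use density for each rational $r$, and then continuity in $r$.

Given $u\in D(\Delta)$, choose $u_i\in\mathrm{Test}$ converging to $u$ in the graph norm. By (15) applied to $u-u_i$, and the result for $u_i$,
$$\limsup_{r\to0}|\Delta_ru-c_n\Delta u|\le CV_1^{-1}\,\mathcal M\big(|\Delta(u-u_i)|+|\operatorname{Hess}(u-u_i)|\big)\quad\text{a.e.}$$
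The right side tends to $0$ a.e. along a subsequence. A cut-off gives the local statement. ∎

## 6. Proof of Theorem C

By Theorem B, a harmonic function $h$ satisfies $\Delta_rh\to c_n\delta h$ in $L^2_{\rm loc}$. So $h$ is weakly amv-harmonic if and only if $\delta h=0$. In particular, (ii) implies (i).

**(i)$\Rightarrow$(ii).** We first show that there is a measurable vector field $Z$ such that
$$\delta u=\langle Z,\nabla u\rangle\quad\text{a.e., for all }u\in D(\Delta).\tag{16}$$
By (F5), we can partition $X$, up to a null set, into countably many Borel sets on each of which the gradients of some $f_1,\dots,f_n\in\mathrm{Test}$ form a basis. On such a set, define $Z$ by $\langle Z,\nabla f_i\rangle=\delta f_i$. If $\nabla u=\sum_ia_i\nabla f_i$ there, then $Z_ru=\sum_ia_iZ_rf_i$. Letting $r\to0$ and using (2) proves (16). By locality, (16) also holds for locally defined harmonic functions.

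Let $f\in\mathrm{Test}$, and let $B=B_r(x)\subset\Omega$ be a small ball. Let $v\in W_0^{1,2}(B)$ solve $\Delta v=\Delta f$ in $B$. Testing this equation with $v$ and using (F1), we get
$$\int_B|\nabla v|^2\,dm\le Cr^2\|\Delta f\|_\infty^2\,m(B).$$
The function $f-v$ is harmonic in $B$, so (i) gives $\langle Z,\nabla f\rangle=\langle Z,\nabla v\rangle$ a.e. in $B$. With $Z'=Z/(1+|Z|)$, it follows that
$$A_r\big(\langle Z',\nabla f\rangle^2\big)(x)\le Cr^2\|\Delta f\|_\infty^2 .$$
By Lebesgue differentiation, $\delta f=0$ a.e. in $\Omega$. Density of $\mathrm{Test}$ in $D(\Delta)$ gives (ii).

**(ii)$\Leftrightarrow$(iii).** Put $F_r=\theta_r/(1+\theta_r)$ and $F=\theta/(1+\theta)$. Then $0<F<1$ a.e., $F_r\to F$ boundedly a.e., and $\nabla F_r=F_r(1-F_r)\nabla\log V_r$. Integrating by parts and using (2), we obtain
$$-\int F\operatorname{div}(\varphi\nabla u)\,dm=\int\varphi\,F(1-F)\,\delta u\,dm\qquad\big(\varphi\in\mathrm{Lip}_c(\Omega),\ u\in D(\Delta)\big).\tag{17}$$
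If $F$ is constant in $\Omega$, the left side vanishes, and (ii) follows.

Conversely, assume (ii). In (17), take $u\in\mathrm{Test}$ with compact support in $\Omega$, and take $\varphi=1$ near that support. This gives $\int F\Delta u\,dm=0$, so $F\in W^{1,2}_{\rm loc}(\Omega)$ by Lemma 4. Then (17) gives $\langle\nabla F,\nabla u\rangle=0$ a.e. in $\Omega$ for all $u\in\mathrm{Test}$. Hence $\nabla F=0$. By the Poincaré inequality and connectedness, $F$ is constant in $\Omega$.

**The case $\Omega=X$.** The improved Bochner inequality [G, Theorem 3.3.8] states that
$$\mathbf\Gamma_2(f)\ge\big(|\operatorname{Hess}f|^2+K|\nabla f|^2\big)\,m\qquad(f\in\mathrm{Test}).$$
If (ii) holds, then $|\operatorname{Hess}f|^2\ge(\Delta f)^2/n$. This yields the Bochner inequality with parameters $(K,n)$, so $X$ is RCD$(K,n)$; see [EKS] and [BGHZ, Definition 2.1]. By (F6), $m=c\mathcal H^n$.

Conversely, if $m=c\mathcal H^n$ and $X$ is RCD$(K,n)$, then $\theta=c$ a.e. by (F6). ∎

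## 7. Proof of Theorem D

Choose $\beta$ with $1<\beta<2-2/p$, and put $a=\pi/\beta\in(\pi/2,\pi)$. Let $X$ be the flat cone of total angle $2a$, with vertex $o$ and polar coordinates $(\rho,\alpha)$, where $\alpha\in\mathbb R/2a\mathbb Z$. It is a nonnegatively curved Alexandrov surface without boundary. With its area measure it is therefore a non-collapsed RCD$(0,2)$ space.

Let $u=\rho^\beta\cos\beta\alpha$. This function is locally Lipschitz and harmonic away from $o$. Cutting off a test function at distance $s$ from $o$ changes the weak equation by $O(s)$, so $u$ is harmonic on all of $X$.

Put $g=\Delta_1u$, which is continuous. If $\rho(x)>1$, then $B_1(x)$ is a Euclidean disc, so $g(x)=0$. By homogeneity, $\Delta_ru(x)=r^{\beta-2}g(x/r)$. Hence, for $r\le1$,
$$\|\Delta_ru\|_{L^p(B_1(o))}=r^{\beta-2+2/p}\,\|g\|_{L^p(X)} .$$
The exponent is negative, so it remains to show that $g\not\equiv0$.

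Let $x=(s,0)$ with $s>0$ small. Since $a<\pi$, the law of cosines gives
$$B_1(x)=\{(\rho,\alpha):|\alpha|\le a,\ \rho<P(\alpha)\},\qquad P(\alpha)=s\cos\alpha+\sqrt{1-s^2\sin^2\alpha}.$$
Using $P(\alpha)=1+s\cos\alpha+O(s^2)$ and $\int_{-a}^a\cos\beta\alpha\,d\alpha=0$, we find
$$\int_{B_1(x)}u\,dm=\int_{-a}^a\frac{P(\alpha)^{\beta+2}}{\beta+2}\cos\beta\alpha\,d\alpha
=s\int_{-a}^a\cos\alpha\cos\beta\alpha\,d\alpha+O(s^2)=\frac{2\sin a}{\beta^2-1}\,s+O(s^2).$$
The coefficient of $s$ is positive. On the other hand, $u(x)=s^\beta=o(s)$, and $V_1(x)\to a$ as $s\to0$. Therefore $g(x)>0$ for small $s$. ∎
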